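\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ei}{E_{\mathrm{i}}}
\newcommand{\Ee}{E_{\mathrm{e}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}

\begin{document}

\title{Universal inequalities and prescription of eigenvalues for the Neumann--Poincar\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the largest eigenvalues of the Neumann--Poincar\'e operator can be prescribed. Let $\delta_j$ be the distance from $1/2$ of the $j$th largest nontrivial eigenvalue. We prove that every simply connected planar Lipschitz domain satisfies $\delta_j\le C(j/k)\sqrt{\delta_k}$ for all $j>k$, where $C$ is an absolute constant, and that this bound is optimal up to the constant for every pair of indices. In three dimensions there is no such constraint: any finite set of distinct numbers in a fixed interval $(1/2-c_0,1/2)$ is the top of the spectrum for some domain homeomorphic to a ball.
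\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35P15 (primary), 31A10, 31B10, 47A75 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann--Poincar\'e operator, Fredholm eigenvalues, universal inequality, inverse spectral problem}

\section{Introduction and statements of results}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain with connected boundary and outward unit normal $\nu$. Its Neumann--Poincar\'e (NP) operator is
\[
\K[f](x)=\mbox{p.v.}\frac{1}{\omega_d}\int_{\p\Omega}\frac{\langle y-x,\nu_y\rangle}{|x-y|^d}f(y)\,ds(y),\quad x\in\p\Omega,
\]
where $\omega_d$ is the area of the unit sphere. Its eigenvalues determine the quasi-static plasmon resonances of a particle of shape $\Omega$. In the plane they are, up to normalization, the reciprocals of the classical Fredholm eigenvalues of $\p\Omega$.

Since $\K[1]=1/2$, the operator acts on the real Hilbert space $H=H^{1/2}(\p\Omega)/\R$. For $f\in H$, let $\Ei(f)$ and $\Ee(f)$ be the least Dirichlet integrals of extensions of $f$ to $\Omega$ and to $\R^d\setminus\overline\Omega$, with no condition at infinity. Each is the square of an equivalent norm on $H$. By Poincar\'e's variational principle \cite{KPS,PP}, $\K$ is self-adjoint for the inner product given by $\Ei+\Ee$, and the quadratic form of $\frac12I-\K$ is $\Ei$. We put
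\begin{equation}\label{delta}
\delta_j=\delta_j(\Omega):=\inf_{\substack{V\subset H\\ \dim V=j}}\ \sup_{f\in V\setminus\{0\}}\frac{\Ei(f)}{\Ei(f)+\Ee(f)},\qquad \lambda_j:=\frac12-\delta_j .
\end{equation}
Thus $\lambda_1\ge\lambda_2\ge\cdots$ lists the eigenvalues above the essential spectrum, with multiplicity. If there are only finitely many, the remaining terms equal the top of the essential spectrum.

The inverse problem for these numbers has been studied from the viewpoint of shape design in \cite{ACLZ}; see \cite{AC} for recent work on the planar inverse spectral problem. A basic question is which finite sequences can occur at all. For the Laplacian, both possible kinds of answer are familiar. Dirichlet eigenvalues obey the universal inequalities of Payne, P\'olya and Weinberger \cite{PPW}, while Colin de Verdi\`ere showed that finitely many distinct Neumann eigenvalues can be prescribed freely \cite{CdV}.

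Much less is known for the NP operator. In the plane its spectrum on $H$ is symmetric about $0$. In three dimensions the constraint $\lambda_1+\lambda_2+\lambda_3\ge1/2$ was found recently in \cite{CS}. Decay estimates such as those of \cite{MS} have constants depending on the domain. Many eigenvalues are known to approach $1/2$ together in particular planar families, such as flat ellipses \cite{Ahl} and nearly touching inclusions \cite{BT}. We know of no earlier result showing that this must happen for general shapes.

In this paper we determine, up to absolute constants, how far apart two eigenvalues near $1/2$ can be. The answer depends on the dimension. Our main result is the following universal inequality.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every bounded simply connected Lipschitz domain in $\R^2$ satisfies
\begin{equation}\label{main}
\delta_j\le C\,\frac{j}{k}\,\sqrt{\delta_k}\quad\mbox{for all } 1\le k<j.
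\end{equation}
\end{theorem}

In particular, if $\lambda_1\to1/2$ along any sequence of such domains, then $\lambda_j\to1/2$ for every $j$. No bound on the curvature, the length or the Lipschitz character is needed.

For flat ellipses $\delta_j$ is asymptotic to $j\delta_1$, so the square root in \eqref{main} may look like a loss. It is in fact optimal, and so is the factor $j/k$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ such that for every $k\ge1$ and $0<\eps\le1/4$ some simply connected polygon satisfies
\[
\delta_k\le\eps^2\quad\mbox{and}\quad \delta_j\ge c\min\{1,j\eps/k\}\ \mbox{ for all } j>k.
\]
\end{theorem}

Hence, for $0<t\le1/16$, the supremum of $\delta_j$ over the domains of Theorem \ref{thm:main} with $\delta_k\le t$ is comparable to $\min\{1,(j/k)\sqrt t\}$, uniformly in $j>k$ and $t$. Planar NP eigenvalues therefore cannot be prescribed freely in any interval $(1/2-c_0,1/2)$. In space they can.

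\begin{theorem}\label{thm:space}
There is $c_0>0$ with the following property. For every $N$ and all numbers $0<d_1<\cdots<d_N<c_0$, there is a bounded Lipschitz domain in $\R^3$, whose closure is homeomorphic to a closed ball, such that $\delta_i=d_i$ for $1\le i\le N$ and $\delta_{N+1}\ge c_0$.
\end{theorem}

The idea behind Theorem \ref{thm:main} is as follows. The interior and exterior conformal maps give two coordinates on $\p\Omega$. Whenever a long range of scales in one coordinate collapses to a bounded range in the other, there is a test function with a large ratio of energies. So $\delta_j$ limits the total number of collapsed scales. An extension operator across $\p\Omega$ then splits into a part of moderate norm and a part carried by these scales. The main term of the latter is a finite summation operator, whose $k$th singular value decays like $1/k$.

In section \ref{sec2} we construct the test functions and count the collapsed scales. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} contain the proofs of the three theorems. We close with an application to the Loewner energy and some remaining questions. Throughout, $A\lesssim B$ means $A\le CB$ with an absolute constant $C$.

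\section{Collapsed shells and test functions}\label{sec2}

Let $\Omega$ be as in Theorem \ref{thm:main}, and put $\kappa_j=1/\delta_j-1$. On $H$ the operator $\K$ is similar to $-\K$, because it is similar over $\R$ to an antilinear operator, the conjugate Beurling transform on the Bergman space of $\Omega$ \cite{KPS,PP}. Thus
\begin{equation}\label{kappa}
\kappa_j=\sup_{\dim V=j}\ \inf_{f\in V\setminus\{0\}}\frac{\Ee(f)}{\Ei(f)}=\sup_{\dim V=j}\ \inf_{f\in V\setminus\{0\}}\frac{\Ei(f)}{\Ee(f)}\ge1 .
\end{equation}

Map $\Omega$ and its exterior in the Riemann sphere conformally onto the upper and lower half planes, sending the same point $p\in\p\Omega$ to $\infty$. This gives two {\it coordinates} $\p\Omega\setminus\{p\}\to\R$, related by an increasing homeomorphism $h$ of $\R$. By conformal invariance and Douglas' formula \cite{Do}, each of $\Ei$ and $\Ee$ is given in its own coordinate by
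\begin{equation}\label{douglas}
E(f)=\frac1{2\pi}\iint_{\R^2}\frac{|f(x)-f(y)|^2}{|x-y|^2}\,dx\,dy .
\end{equation}

Everything in this section is symmetric in the two coordinates. We work in either one, and mark with a prime the energies and lengths computed in the other. We write $L'(X,Y)$ for the integral of $|x-y|^{-2}$ over $X\times Y$, computed in the other coordinate.

A {\it shell} is a set $S=\{y\in\R: r<|y-x|<R\}$. Its {\it depth} is $\log_2(R/r)$, and its left and right halves are denoted by $S^-$ and $S^+$. We say that $S$ is {\it collapsed} if
\[
L'(S^-,S^+)\le\log10 .
\]
A concentric subshell of a collapsed shell is collapsed.

\begin{lemma}\label{lem:collapse}
Let $U\subset V$ be compact intervals with $|V|'\le10|U|'$. If $x\in U$ and $|U|\le r<R\le|V|/2$, then $\{r<|y-x|<R\}$ is collapsed.
\end{lemma}

\proof
The two halves lie on opposite sides of $U$, and one of them is contained in $V$. After an affine change of the other coordinate, $U$ becomes $[0,1]$, that half lies in $(1,10)$, and the other half lies in $(-\infty,0)$. So $L'(S^-,S^+)\le\int_1^{10}dt/t$. \qed

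\begin{lemma}\label{lem:test}
There is an absolute constant $c_1>0$ such that for every collapsed shell $S$ of depth $d$ there is a nonzero $f\in H^{1/2}(\p\Omega)$ which vanishes outside $S$ and satisfies $E'(f)\ge c_1d\,E(f)$.
\end{lemma}

\proof
Divide $S$ into consecutive concentric shells $S_0,\dots,S_{15}$ of depth $d/16$. For $1\le i\le14$, let $f_i$ be the continuous function which equals $1$ on $S_i$, is affine in $\log|y-x|$ on $S_{i\pm1}$, and vanishes beyond these three shells. Extending $f_i$ radially to the half plane, we get
\begin{equation}\label{small}
E(f_i)\le\frac{32\pi}{d\log2}.
\end{equation}

Group $S_1,\dots,S_{15}$ into five blocks of three consecutive shells. One block $B$, formed by $S_i,S_{i+1},S_{i+2}$, satisfies $L'(B^-,B^+)\le\frac15\log10$. Let $a,b,c$ be the lengths of $S_i^+,S_{i+1}^+,S_{i+2}^+$ in the other coordinate. Integration gives
\[
e^{-L'(S_i^+,S_{i+2}^+)}=\frac{b(a+b+c)}{(a+b)(b+c)},\qquad e^{-L'(S_{i+1}^+,\R\setminus B^+)}=\frac{ac}{(a+b)(b+c)} .
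\]
These two numbers add up to $1$; this is the well-known identity for the Liouville measure (see \cite{Bo}). So one of the two values of $L'$ is at least $\log2$.

In the first case $E'(f_i)\ge\pi^{-1}\log2$ by \eqref{douglas}. In the second case we remove the contribution of $B^-$ and obtain
\[
E'(f_{i+1})\ge\frac1\pi L'(S_{i+1}^+,\R\setminus B)\ge\frac1\pi\Big(\log2-\frac15\log10\Big)>0 .
\]
Together with \eqref{small}, this proves the lemma. \qed

\begin{lemma}\label{lem:disjoint}
If there are $3j$ pairwise disjoint collapsed shells of depth at least $d$, then $\kappa_j\ge c_1d/4$.
\end{lemma}

\proof
Let $f_1,\dots,f_{3j}$ be the functions provided by Lemma \ref{lem:test}, normalized by $E'(f_i)=1$. For given $x,y$, at most two of the differences $f_i(x)-f_i(y)$ are nonzero. Hence $f=\sum a_if_i$ satisfies
\[
E'(f)\le2|a|^2,\qquad E(f)\le\frac{2}{c_1d}|a|^2 .
\]
The Gram matrix of the $f_i$ for $E'$ has trace $3j$ and norm at most $2$. If $m$ of its eigenvalues are at least $1/2$, then $3j\le2m+(3j-m)/2$, so $m\ge j$. On the corresponding subspace $E'\ge(c_1d/4)E$, and \eqref{kappa} applies. \qed

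\medskip
Now fix $j$, and let $D$ be the least integer such that $D\ge15$ and $c_1D/12>\kappa_j$. Since $\kappa_j\ge1$,
\begin{equation}\label{D}
D\lesssim\kappa_j .
\end{equation}
Dyadic intervals are taken to be of the form $[m2^n,(m+1)2^n)$. We denote by $aI$ the closed interval concentric with $I$ of length $a|I|$. We call a dyadic interval $I$ {\it bad} if there is $x_I\in5I$ such that
\[
S_I=\{y: 2^{-D}|I|<|y-x_I|<|I|\}
\]
is collapsed.

\begin{lemma}\label{lem:count}
In each coordinate, the number of bad intervals is $\lesssim Dj$.
\end{lemma}

\proof
We use the standard one-third trick. Consider the two nested grids
\[
\{2^n([0,1)+m+(-1)^n\tau): m,n\in\mathbb Z\},\qquad \tau=0,\ 1/3 .
\]
At the scale $2^n$ their endpoints are at least $2^n/3$ apart. So every bounded interval lies in an interval of one of the grids which is at most six times as long.

Let $\Fc$ be a finite set of bad intervals. For $I\in\Fc$ choose a grid interval $\tilde I\supset S_I$ with $2|I|\le|\tilde I|\le12|I|$. The map $I\mapsto\tilde I$ has bounded multiplicity. So there is $\Fc_0\subset\Fc$ with $\#\Fc\lesssim D\,\#\Fc_0$ such that the intervals $\tilde I$, $I\in\Fc_0$, are distinct, belong to one grid, and have generations congruent modulo $D$.

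Ordered by inclusion, these intervals form a forest. At least half of its vertices have at most one child. Let $\tilde I$ be such a vertex and put $r=2^{-D}|I|$. Its child, if there is one, has length at most $12r$. The child therefore meets at most five of the $D$ rings $\{2^ir\le|y-x_I|\le2^{i+1}r\}$, $0\le i<D$, and these are consecutive. Thus $S_I$ has a concentric subshell of depth at least $(D-5)/2\ge D/3$ which misses the child.

The subshells so obtained are collapsed and pairwise disjoint. By Lemma \ref{lem:disjoint} and the choice of $D$, there are fewer than $3j$ of them. Hence $\#\Fc_0<6j$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec3}

Write $E_1$ and $E_2$ for the two energies, where $h$ passes from the first coordinate to the second. In this section $H$ carries the norm $E_2^{1/2}$. For a bounded operator $T$ between Hilbert spaces, $s_k(T)$ denotes its distance from the operators of rank less than $k$, and $\|T\|_{HS}$ denotes its Hilbert--Schmidt norm. The theorem will follow from this proposition.

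\begin{prop}\label{prop}
There is a bounded linear operator $T:H\to\ell^2$ such that
\begin{equation}\label{dom}
E_1(f)\lesssim\|Tf\|^2\quad\mbox{for all } f\in H
\end{equation}
and
\begin{equation}\label{sk}
s_k(T)\lesssim Dj/k\quad\mbox{for } 1\le k\le j .
\end{equation}
\end{prop}

Indeed, every $k$-dimensional subspace of $H$ contains a nonzero element of the kernel of any operator of rank less than $k$. So \eqref{kappa}, \eqref{D} and the proposition give
\[
\sqrt{\kappa_k}\lesssim s_k(T)\lesssim\frac jk\,\kappa_j .
\]
Since $\kappa_i\le1/\delta_i\le2\kappa_i$ for every $i$, this is \eqref{main}.

\medskip
\noindent{\sl Proof of Proposition \ref{prop}}.
We define $T$ through a Whitney-type extension, in the manner of Jones \cite{Jo}. Letters $I$ and $J$ denote dyadic intervals in the first and second coordinates, respectively. Let $f_J$ be the mean of $f$ over $J$ in the second coordinate, and let $\hat J$ be the dyadic parent of $J$. If $I$ has left endpoint $a_I$, let $J(I)$ be the dyadic interval such that
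\[
h(a_I)\in J(I),\qquad |J(I)|\le|h(I)|<2|J(I)| .
\]
An {\it edge} is a pair of distinct dyadic intervals whose closures meet and whose lengths differ by a factor of at most $2$. We write each edge as $e=(I,I_*)$, ordered so that $|h(I)|\le|h(I_*)|$. Note that $I_*\subset5I$. Define
\[
(Tf)_e=f_{J(I)}-f_{J(I_*)} .
\]

Let $\{\phi_I\}$ be a smooth partition of unity on the upper half plane, subordinate to slight enlargements of the squares $I\times[|I|,2|I|]$, with $|\nabla\phi_I|\lesssim1/|I|$. Then $F=\sum_If_{J(I)}\phi_I$ satisfies $\int|\nabla F|^2\lesssim\|Tf\|^2$. If $f$ is smooth and compactly supported in the second coordinate, then $F$ is continuous up to the real line and has boundary values $f$. The Dirichlet principle gives \eqref{dom} for such $f$. These functions are dense in $H$, and we show below that $T$ is bounded. So \eqref{dom} holds on all of $H$.

To estimate $T$, put
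\[
\beta_J=f_J-f_{\hat J},\qquad y_J^2=\frac1{|J|^2}\iint_{11J\times11J}|f(x)-f(y)|^2\,dx\,dy .
\]
The sum of $|J|^{-2}$ over those $J$ for which $x,y\in11J$ is $\lesssim|x-y|^{-2}$. Therefore
\begin{equation}\label{square}
|\beta_J|\lesssim y_J,\qquad \sum_Jy_J^2\lesssim E_2(f).
\end{equation}
For $e=(I,I_*)$, let $J_e$ be the dyadic interval of length $|J(I_*)|$ containing $J(I)$, and let
\[
\Pc_e=\{J: J(I)\subset J\subset J_e\}.
\]
Since $|h(a_I)-h(a_{I_*})|\le2|h(I_*)|<4|J_e|$, we have $J(I_*)\subset11J_e$. By telescoping,
\begin{equation}\label{tele}
(Tf)_e=\theta_e+\sum_{J\in\Pc_e}\beta_J,\qquad \theta_e:=f_{\hat J_e}-f_{J(I_*)},\qquad |\theta_e|\lesssim y_{J_e}.
\end{equation}

Let $\Cc$ be the set of bad intervals in the second coordinate. Let $\Rc$ be the set of edges $(I,I_*)$ for which $I$ is bad in the first coordinate. By Lemma \ref{lem:count},
\begin{equation}\label{RC}
\#\Rc+\#\Cc\lesssim Dj .
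\end{equation}
We claim that
\begin{align}
&\#(\Pc_e\setminus\Cc)\lesssim D\quad\mbox{for every } e,\label{row}\\
&\#\{e\notin\Rc: J\in\Pc_e\}\lesssim D\quad\mbox{for every } J.\label{col}
\end{align}

For \eqref{row}, apply Lemma \ref{lem:collapse} in the second coordinate with $U=h(\overline I)$, $V=h(5I)$ and $x=h(a_I)$. It shows that $J\in\Pc_e$ is bad whenever $2^D|U|\le|J|\le|V|/2$. Since $|U|<2|J(I)|$ and $|V|\ge|J_e|$, at most $D+2$ members of $\Pc_e$ fail this condition.

For \eqref{col}, fix $J$ and divide $3J$ into six closed intervals $Z_1,\dots,Z_6$ of length $|J|/2$. Put $U_s=h^{-1}(Z_s)$ and $V=h^{-1}(5J)$. Suppose that $J\in\Pc_e$, where $e=(I,I_*)$. Then $h(a_I)\in J$ and $|h(I)|<2|J|$, so $I\subset V$. Moreover, $h(5I)$ meets $J$ and has length at least $|J|$, so it contains some $Z_s$. Thus
\[
U_s\subset5I,\qquad |U_s|/5\le|I|\le|V| .
\]
By Lemma \ref{lem:collapse} in the first coordinate, $I$ is bad whenever $2^D|U_s|\le|I|\le|V|/2$. For each $s$, this leaves at most $D+4$ possible lengths for an interval $I$ which is not bad. For each length, at most six intervals satisfy $U_s\subset5I$. Each interval belongs to a bounded number of edges, so \eqref{col} follows.

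Put
\[
u_e=\theta_e+\sum_{J\in\Pc_e\setminus\Cc}\beta_J,\qquad v_e=\sum_{J\in\Pc_e\cap\Cc}\beta_J .
\]
These are linear functionals of $f$. By \eqref{tele}, $T=T_1+T_2+T_3$, where
\[
\big((T_1f)_e,\ (T_2f)_e,\ (T_3f)_e\big)=
\begin{cases}
(u_e,\ v_e,\ 0) &\mbox{if } e\notin\Rc,\\
(0,\ u_e,\ v_e) &\mbox{if } e\in\Rc .
\end{cases}
\]
By \eqref{row} and the Cauchy--Schwarz inequality, $|u_e|^2\lesssim D\sum_{J\in\Pc_e}y_J^2$. Summing over $e\notin\Rc$ and using \eqref{col} and \eqref{square}, we obtain
\begin{equation}\label{T1}
\|T_1\|\lesssim D .
\end{equation}
As functionals on $H$, $u_e$ and $v_e$ satisfy $\|u_e\|^2\lesssim D$ and $\|v_e\|^2\lesssim\#(\Pc_e\cap\Cc)$. So \eqref{col} and \eqref{RC} give
\begin{equation}\label{T2}
\|T_2\|_{HS}^2=\sum_{e\notin\Rc}\|v_e\|^2+\sum_{e\in\Rc}\|u_e\|^2\lesssim D\,\#\Cc+D\,\#\Rc\lesssim D^2j .
\end{equation}

It remains to treat $T_3$. We have $v_e=B(J(I))-B(\hat J_e)$, where $B(J)$ is the sum of $\beta_{J_0}$ over all $J_0\in\Cc$ containing $J$. List $\Cc$ in two ways: first by increasing left endpoints, with longer intervals first in case of a tie, and second by increasing right endpoints. The members which contain $J$ or lie entirely to its left form an initial segment of the first list. Those which lie entirely to its left form an initial segment of the second. Hence each $v_e$ is a signed sum of four partial sums of the $\beta_{J_0}$ along these two fixed lists.

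Let $m=\lfloor(k-1)/4\rfloor$. By \eqref{RC}, each list can be cut into $m+1$ consecutive blocks, possibly empty, with $\lesssim Dj/k$ members each. Every partial sum is the sum over some of the first $m$ blocks, plus a remainder with $\lesssim Dj/k$ terms. By \eqref{square}, the squared norm of such a remainder is $\lesssim Dj/k$. Thus $T_3=T_4+T_5$, where
\[
\operatorname{rank}T_4\le2m,\qquad \|T_5\|_{HS}^2\lesssim\#\Rc\cdot\frac{Dj}{k}\lesssim\frac{D^2j^2}{k}.
\]
In particular, $T$ is bounded. Since $k-2m\ge k/2$ and $k\le j$, it follows from \eqref{T1} and \eqref{T2} that
\[
s_k(T)\le\|T_1\|+s_{k-2m}(T_2+T_5)\le\|T_1\|+\frac{\|T_2+T_5\|_{HS}}{\sqrt{k-2m}}\lesssim\frac{Dj}{k}.
\]
This is \eqref{sk}. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec4}

The example is a row of blocks, joined by a thin wire at the bottom and separated by thin slits at the top. In the language of physics, it is a chain of split-ring resonators. Let $w(y)=\min\{2,\max\{1,y\}\}$ and $x_i=(4+\eps)i$, and put
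\[
B_i=\{(x,y): 0<y<3,\ |x-x_i|<w(y)\},\qquad W=(x_0-1,x_k+1)\times(0,\eps).
\]
Then $\Omega=W\cup B_0\cup\cdots\cup B_k$ is a simply connected polygon. At height $y$, the distance between consecutive blocks is $\gamma(y)=4+\eps-2w(y)$. Thus $\gamma\ge2$ for $y\le1$, and $\gamma=\eps$ for $y\ge2$.

Consider the functions which equal a constant $a_i$ on $B_i$ and are affine in $x$ on each piece of wire between two blocks. Their traces form a $k$-dimensional subspace of $H$, on which
\[
\Ei\le\eps\sum_{i=1}^k(a_i-a_{i-1})^2,\qquad \Ee\ge\frac1\eps\sum_{i=1}^k(a_i-a_{i-1})^2 .
\]
The second inequality comes from integrating across the slits. Hence $\delta_k\le\eps^2$.

The lower bounds rest on an extension estimate. We write
\[
\|u\|_{r,X}^2=\int_X\big(|\nabla u|^2+r^{-2}u^2\big).
\]

\begin{lemma}\label{lem:ext}
Let $\eps\le r\le1/2$. Every $u\in H^1(\Omega)$ has an extension $\tilde u$ to $\R^2$ with $\|\tilde u\|_{r,\R^2}^2\lesssim(r/\eps)\|u\|_{r,\Omega}^2$.
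\end{lemma}

\proof
It suffices to extend $u$ to the strip $\Sigma=\R\times(0,3)$, since we can then reflect and cut off. First extend $u|_W$ to a function $u_0$ on $\R\times(0,\eps)$, by reflection in the two short sides and a cut-off at unit scale. Define $U=u_0$ for $y\le\eps$, $U=0$ for $y\ge\eps+r$, and
\[
U(x,\eps+rs)=(1-s)\,u_0(x,(1-s)\eps),\qquad 0<s<1 .
\]
A change of variables gives $\|U\|_{r,\Sigma}^2\lesssim(r/\eps)\|u\|_{r,\Omega}^2$.

On $B_i$, the function $u-U$ vanishes for $y<\eps$ and equals $u$ for $y>1$. Extend it to a function $v_i$ on $\{|x-x_i|<w(y)+1\}$ by horizontal reflection in the lateral sides of $B_i$. This reflection is uniformly bi-Lipschitz and preserves $y$. Let $\eta_i$ equal $1$ on $B_i$ and decrease to $0$, linearly in $x$, over the distance $\gamma(y)/3$ on either side. Then $U+\sum_i\eta_iv_i$ extends $u$ to $\Sigma$, and $|\nabla\eta_i|\lesssim1/\gamma(y)$. On each horizontal line,
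\[
\int|\nabla\eta_i|^2v_i^2\,dx\lesssim\frac{\sup_xv_i^2}{\gamma(y)}\lesssim\frac{r}{\gamma(y)}\int\big(|\p_xv_i|^2+r^{-2}v_i^2\big)\,dx .
\]
For $y<1$ we have $r/\gamma\le1$, and we use the bound for $U$. For $y>1$ we have $r/\gamma\le r/\eps$, and $v_i$ is a reflection of $u$ itself. In either region the factor $r/\eps$ occurs only once. \qed

\medskip
Let $u$ be the harmonic extension to $\Omega$ of $f\in H$. Suppose first that $u$ has the same mean on all the blocks. This imposes $k$ linear conditions, and we may take the mean to be $0$. The Poincar\'e inequality on the blocks, followed by integration along horizontal lines in the wire, gives $\|u\|_{L^2(\Omega)}\lesssim\|\nabla u\|_{L^2(\Omega)}$. Lemma \ref{lem:ext} with $r=1/2$ yields $\Ee(f)\lesssim\Ei(f)/\eps$. So
\begin{equation}\label{first}
\delta_{k+1}\gtrsim\eps .
\end{equation}

Next let $\eps\le r\le1/2$, and cover the $r$-neighborhood of $\p\Omega$ by $\lesssim k/r$ grid squares of side $r$. Divide $\Omega$ into convex pieces, namely three for each block and one for each piece of wire between blocks. Each square meets a bounded number of pieces. Require $u$ to have mean zero on every intersection of a square with a piece. This imposes at most $C_1k/r$ conditions, where $C_1$ is absolute.

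By the Poincar\'e inequality on convex sets, the function $v=(1-\operatorname{dist}(\cdot,\p\Omega)/r)_+\,u$ then satisfies $\|v\|_{r,\Omega}^2\lesssim\Ei(f)$. Its trace is $f$, so Lemma \ref{lem:ext} shows that
\[
\delta_j\gtrsim\eps/r\quad\mbox{if } j>C_1k/r .
\]
For $j\ge4C_1k$ we take $r=\max\{\eps,2C_1k/j\}$, and for $k<j<4C_1k$ we use \eqref{first}. In both cases $\delta_j\gtrsim\min\{1,j\eps/k\}$. \qed

\section{Proof of Theorem \ref{thm:space}}\label{sec5}

We attach to a cube $N$ small cones, each of which produces exactly one eigenvalue near $1/2$. Passing to a decoupled limit and then correcting the parameters by a topological argument is the strategy of \cite{CdV}. Local changes of the boundary are used to create NP spectrum in \cite{LS}; see also \cite{Loc}.

We work with the Poincar\'e variational operator (see \cite{BT}). Let $\Pi$ be the orthogonal projection of $L^2(\R^3)^3$ onto the gradient fields. For $X\subset\R^3$ with indicator function $\chi_X$, put $A_X=\Pi\chi_X\Pi$. If $X$ is a domain, then $(\ker A_X)^\perp$ consists of the gradients of least energy extensions of functions on $X$. Let $\delta_j(X)$ be the min-max values of $A_X$ on this space. They are the min-max values, on functions modulo constants, of the quotient
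\begin{equation}\label{quot}
\int_X|\nabla u|^2\Big/\min\Big\{\int_{\R^3}|\nabla v|^2: v=u\mbox{ on } X\Big\}.
\end{equation}
For the domains of the introduction this agrees with \eqref{delta}. Indeed, $(\ker A_X)^\perp$ is then the orthogonal sum of a copy of $H$ and the gradients of $H^1_0(X)$, on which $A_X=I$.

Write $x=(x',x_3)$. For $0<t\le1$, put
\[
P=\{x_3<0\},\qquad Y_t=\{0\le x_3<1,\ |x'|<t+x_3\},\qquad G_t=P\cup Y_t .
\]

\begin{lemma}\label{lem:cone}
We have $\delta_2(G_t)\gtrsim1$. The function $b(t)=\delta_1(G_t)$ is positive and continuous on $(0,1]$, and $b(t)\to0$ as $t\to0$.
\end{lemma}

\proof
Let $v\in H^1(Y_t)$ vanish on the base $x_3=0$, and put $\xi=x'/(t+x_3)$. Apply Hardy's inequality $\int_0^1g^2\,ds\lesssim\int_0^1(g'^2+g^2)s^2\,ds$ on the segments where $\xi$ is constant. Since $dx=(t+x_3)^2d\xi\,dx_3$, we get
\[
\int_{Y_t}\frac{v^2}{(t+x_3)^2}\lesssim\|v\|_{H^1(Y_t)}^2 .
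\]
Extend $v$ to $1<|\xi|<3/2$ by the reflection $|\xi|\mapsto2-|\xi|$, multiply it there by $3-2|\xi|$, and then reflect in the plane $x_3=1$. Continuing by zero, we obtain an extension $\tilde v$ which vanishes on $P$ and outside a fixed ball, with
\begin{equation}\label{coneext}
\int_{\R^3}|\nabla\tilde v|^2\lesssim\|v\|_{H^1(Y_t)}^2 .
\end{equation}

Given $u$ on $G_t$, let $u_0$ be the even reflection of $u|_P$ and let $v=u-u_0$ on $Y_t$. Then $u_0+\tilde v$ extends $u$. If $v$ has mean zero, the Poincar\'e inequality on the convex set $Y_t$ bounds the right side of \eqref{coneext} by a constant times $\int_{G_t}|\nabla u|^2$. This is one linear condition, so $\delta_2(G_t)\gtrsim1$. Since $v$ vanishes on the base, the same bound holds without this condition, with a constant which is locally bounded in $t\in(0,1]$. So $b(t)>0$.

Let $\phi\in C_c^\infty(\R^3)$ equal $1$ on $Y_1$. The map
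\begin{equation}\label{deform}
x\mapsto\Big(x'+\frac{(\tilde t-t)\phi(x)}{t+|x_3|}\,x',\ x_3\Big)
\end{equation}
sends $G_t$ onto $G_{\tilde t}$ for $\tilde t$ near $t$, and its bi-Lipschitz constant tends to $1$ as $\tilde t\to t$. By \eqref{quot}, $b$ is continuous.

Finally, let $u=0$ on $P$ and $u=\min\{1,x_3/t\}$ on $Y_t$. Its energy is $\lesssim t$. For $t\le1/2$, any extension of $u$ equals $0$ on $P$ and $1$ on a fixed ball, so it has energy $\gtrsim1$. Thus $b(t)\lesssim t$. \qed

\medskip
Let $Q=(-1,1)^2\times(-2,0)$. Even reflection shows that $\delta_1(P)\ge1/2$. Fix $c_0>0$ with
\[
2c_0<\min\Big\{\frac12,\ \delta_1(Q),\ b(1),\ \inf_t\delta_2(G_t)\Big\}.
\]
Given $d_1,\dots,d_N$, choose $\eta>0$ so that the intervals $[d_i-\eta,d_i+\eta]$ are disjoint and contained in $(0,c_0)$. By Lemma \ref{lem:cone} there are compact intervals $\tau_i\subset(0,1]$ which $b$ maps onto $[d_i-\eta,d_i+\eta]$, with the two endpoints going to the two endpoints. Fix distinct interior points $p_1,\dots,p_N$ of the top face of $Q$. For $t\in\tau:=\tau_1\times\cdots\times\tau_N$ and small $\rho>0$, put
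\[
\Omega=\Omega_{\rho,t}=Q\cup\bigcup_{i=1}^N(p_i+\rho Y_{t_i}).
\]
This is a Lipschitz domain whose closure is homeomorphic to a closed ball.

\begin{lemma}\label{lem:limit}
As $\rho\to0$, we have $\delta_i(\Omega_{\rho,t})\to b(t_i)$ for $i\le N$, uniformly in $t\in\tau$. Moreover, $\delta_{N+1}(\Omega_{\rho,t})\ge c_0$ for all $t\in\tau$ if $\rho$ is small.
\end{lemma}

\proof
Given $u$ on $\Omega$, extend $u|_Q$ to $\R^3$ and correct the extension on each cone by a rescaled copy of \eqref{coneext}. The corrections have disjoint supports, and the bound of their Dirichlet integrals by those of the data is scale invariant. Hence $\delta_1(\Omega)\ge a$, with $a>0$ independent of $\rho$ and $t$. We may assume that $a<d_1-\eta$.

Write $A_\Omega=A_P+\sum_{i=0}^NM_i$, where $M_0=-A_{P\setminus Q}$ and $M_i=A_{p_i+\rho Y_{t_i}}$ for $i\ge1$. We claim that
\begin{equation}\label{decouple}
\|M_iA_P^mM_l\|\to0\quad\mbox{as }\rho\to0\qquad(i\ne l,\ m\ge0),
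\end{equation}
uniformly in $t$. Taking adjoints if necessary, assume $l\ge1$. Let $O$ be a fixed small ball about $p_l$ which misses $P\setminus Q$ and the other cones, and let $\phi\in C_c^\infty(O)$ equal $1$ near $p_l$. The entries of $\Pi$ are products of Riesz transforms, so the commutator $[\Pi,\phi]$ is compact. Thus, with $Z=\Pi(\chi_P\Pi)^m$, the operator $(1-\chi_O)Z\phi=(1-\chi_O)[Z,\phi]$ is compact. The norm in \eqref{decouple} is at most $\|(1-\chi_O)Z\phi\,\chi_{\{|x-p_l|<3\rho\}}\|$. This tends to $0$, because the last factor is self-adjoint and tends to $0$ strongly.

If $F$ is a polynomial, expanding the products and using \eqref{decouple} gives
\[
\Big\|F(A_\Omega)-F(A_P)-\sum_{i=0}^N\big(F(A_P+M_i)-F(A_P)\big)\Big\|\to0 .
\]
By uniform approximation, the same holds for all continuous $F$ on $[0,1]$. Now let $F$ be supported in $(0,2c_0)$. Then $F(A_P)=0$ and $F(A_P+M_0)=F(A_Q)=0$. For $i\ge1$, translation and dilation show that $A_P+M_i$ is unitarily equivalent to $A_{G_{t_i}}$, whose spectrum in $(0,2c_0)$ is the simple eigenvalue $b(t_i)$. Hence
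\begin{equation}\label{Flimit}
\Big\|F(A_\Omega)-\sum_{i=1}^NF(b(t_i))\,\pi_i\Big\|\to0,
\end{equation}
where the $\pi_i$ are orthogonal projections of rank one, depending on $\rho$ and $t$.

Since $\tau$ is compact, it suffices to consider sequences along which $\rho\to0$ and $t\to t^0$. Taking $F$ supported away from the distinct points $b(t_i^0)$, we see that the spectrum of $A_\Omega$ in $[a,c_0]$ eventually lies in arbitrarily small neighborhoods of these points. Next take $F$ with small support and equal to $1$ near $b(t^0_i)$. Then $F(A_\Omega)$ is eventually a spectral projection, and \eqref{Flimit} shows that it has rank one. There is no spectrum in $(0,a)$, so the lemma follows. \qed

\medskip
Fix a small $\rho$. The functions $t\mapsto\delta_i(\Omega_{\rho,t})-d_i$ are continuous on $\tau$, as one sees from rescaled copies of \eqref{deform}. By Lemma \ref{lem:limit}, the $i$th function has opposite signs on the two faces of $\tau$ where $t_i$ is an endpoint of $\tau_i$. The Poincar\'e--Miranda theorem gives a common zero, and Theorem \ref{thm:space} is proved. \qed

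\section*{Discussions}

Theorem \ref{thm:main} has a consequence for the Loewner energy $I^L$ of a smooth Jordan curve. The results of \cite{TT,Wa} express it through the Fredholm determinant:
\[
I^L=-12\sum_{j\ge1}\log(1-4\lambda_j^2).
\]
The first term alone gives only the exponential bound $\delta_1\ge\frac14e^{-I^L/12}$. Let $n$ be the number of indices with $\delta_j\le1/4$. The formula shows that $n\lesssim I^L$. If $n\ge1$, then \eqref{main} gives $1/4<\delta_{n+1}\lesssim(n+1)\sqrt{\delta_1}$. In all cases we obtain the polynomial bound
\[
\frac12-\lambda_1\gtrsim\frac{1}{(1+I^L)^2}.
\]

Several questions remain. We have not determined the best constant in \eqref{main}, and the inequality gives no information about eigenvalues close to $0$. Theorem \ref{thm:sharp} shows that it cannot be improved in order for any two indices, but there may be further relations involving three or more eigenvalues. In three dimensions, the inequality $\lambda_1\ge1/6$ of \cite{CS} forces $c_0\le1/3$ in Theorem \ref{thm:space}. We do not know the largest admissible $c_0$, or whether multiplicities can also be prescribed.

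\begin{thebibliography}{99}

\bibitem{Ahl} L.V. Ahlfors, Remarks on the Neumann--Poincar\'e integral equation, Pacific J. Math. 2 (1952), 271--280.

\bibitem{ACLZ} H. Ammari, Y.T. Chow, K. Liu and J. Zou, Optimal shape design by partial spectral data, SIAM J. Sci. Comput. 37 (2015), B855--B883.

\bibitem{AC} H. Ammari and M.J. Colbrook, On the planar Neumann--Poincar\'e inverse spectral problem, arXiv:2610.29661.

\bibitem{Bo} F. Bonahon, The geometry of Teichm\"uller space via geodesic currents, Invent. Math. 92 (1988), 139--162.

\bibitem{BT} E. Bonnetier and F. Triki, On the spectrum of the Poincar\'e variational problem for two close-to-touching inclusions in 2D, Arch. Ration. Mech. Anal. 209 (2013), 541--567.

\bibitem{CS} M.J. Colbrook and S. Sadeghi, A sharp isoperimetric inequality for the Neumann--Poincar\'e operator in every dimension, arXiv:2608.20466.

\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 599--615.

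\bibitem{Do} J. Douglas, Solution of the problem of Plateau, Trans. Amer. Math. Soc. 33 (1931), 263--321.

\bibitem{Jo} P.W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981), 71--88.

\bibitem{KPS} D. Khavinson, M. Putinar and H.S. Shapiro, Poincar\'e's variational problem in potential theory, Arch. Ration. Mech. Anal. 185 (2007), 143--184.

\bibitem{LS} W. Li and S.P. Shipman, Embedded eigenvalues for the Neumann--Poincar\'e operator, J. Integral Equations Appl. 31 (2019), 505--534.

\bibitem{Loc} Local spectral transfer for the Neumann--Poincar\'e operator, preprint, arXiv:2612.50615.

\bibitem{MS} Y. Miyanishi and T. Suzuki, Eigenvalues and eigenfunctions of double layer potentials, Trans. Amer. Math. Soc. 369 (2017), 8037--8059.

\bibitem{PPW} L.E. Payne, G. P\'olya and H.F. Weinberger, On the ratio of consecutive eigenvalues, J. Math. and Phys. 35 (1956), 289--298.

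\bibitem{PP} K.-M. Perfekt and M. Putinar, Spectral bounds for the Neumann--Poincar\'e operator on planar domains with corners, J. Anal. Math. 124 (2014), 39--57.

\bibitem{TT} L.A. Takhtajan and L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc. 183 (2006), no. 861.

\bibitem{Wa} Y. Wang, Equivalent descriptions of the Loewner energy, Invent. Math. 218 (2019), 573--621.

\end{thebibliography}
\end{document}
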